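\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rs}{\hat{\mathbb{C}}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Res}{Res}

\title{Thurston eigenvalues fill the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37F10; Secondary: 37F34, 37F46}
\keywords{Postcritically finite map, Thurston pullback map, spectral gap}

\begin{document}

\begin{abstract}
Buff, Epstein and Koch found that the Thurston eigenvalues of periodic unicritical polynomials of a given degree stay away from $0$, and asked how such a gap is related to boundedness in moduli space. We show that boundedness imposes no restriction at all. In every degree there are convergent sequences of postcritically finite rational maps whose Thurston spectra converge to the closed unit disk. If all critical points are required to be periodic, then boundedness gives a gap in degree $2$ but not in degree $3$. We also answer a question of Pilgrim by exhibiting nonconstant pullback maps with a constant iterate.
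\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon\rs\to\rs$ be a rational map of degree $d\ge2$. Its \emph{postcritical set} $P(f)$ is the union of the forward orbits of its critical values, and $f$ is \emph{postcritically finite} if this set is finite. One example is a polynomial $z^d+c$ for which $0$ is periodic. Another is the Latt\`es map
\begin{equation}\label{eq:cubic}
z\mapsto-\frac{z^3+4}{3z^2},
\end{equation}
which sends its four critical points to four repelling fixed points.

\subsection*{Thurston eigenvalues}
A postcritically finite map $f$ acts on the Teichm\"uller space of $(\rs,P(f))$ by pulling back complex structures. This \emph{pullback map} $\sigma_f$ fixes the standard structure. The cotangent space there is the space $Q(f)$ of meromorphic quadratic differentials whose poles are simple and lie in $P(f)$. The coderivative of $\sigma_f$ is the pushforward $f_*\colon Q(f)\to Q(f)$; see Douady and Hubbard \cite{DH}.

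The eigenvalues of $f_*$ are the \emph{Thurston eigenvalues} of $f$. They form a finite subset $\Sigma(f)$ of the closed unit disk. The eigenvalue $0$ can occur \cite{BEKP}, so we say that a family of maps has a \emph{spectral gap} if its nonzero Thurston eigenvalues are bounded away from $0$.

\subsection*{Spectral gaps}
Buff, Epstein and Koch \cite{BEK} proved that $|\lambda|>1/(4d)$ for every Thurston eigenvalue $\lambda$ of a polynomial $z^d+c$ for which $0$ is periodic. For even $d$ they showed that these eigenvalues accumulate everywhere on the annulus $1/(2d)\le|\lambda|\le1$. Their lower bound comes from a uniform bound on the derivative. They asked how spectral gaps are related to boundedness in moduli space, and how the smallest eigenvalue is related to the Lyapunov exponent $L(f)$ of the measure of maximal entropy \cite[Questions 3 and 4]{BEK}.

Each question has two directions. Bennett and Krieger \cite{BK} recently settled one of them. They found an unbounded sequence of quadratic maps which has a spectral gap and along which $L\to\infty$. In the other direction, they proved that boundedness does imply a gap for the bitransitive centers on one curve of quadratic maps. Our main result settles this other direction in every degree.

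\subsection*{Filling the disk}
Let $\XX_d$ be the set of postcritically finite rational maps of degree $d$ whose critical points are simple and lie outside the postcritical set, with the flexible Latt\`es maps removed. For example, $\XX_d$ contains the Latt\`es map induced by multiplication by $\sqrt{-d}$ on $(\C/\Z[\sqrt{-d}])/\pm1$. Buff and Epstein \cite{BE} showed that the closure of $\XX_d$ in moduli space is the support of the bifurcation measure. Similarly, let $\XX_d^{\rm poly}$ be the set of postcritically finite polynomials of degree $d$ whose finite critical points are simple and lie outside the postcritical set. It contains the Chebyshev polynomial.

\begin{theorem}\label{thm:disk}
Let $d\ge2$ and let $f$ be a rational map in the closure of $\XX_d$. Then there are maps $g_n\in\XX_d$ such that $g_n\to f$ and $\Sigma(g_n)$ converges to the closed unit disk in the Hausdorff metric. For $d\ge3$ the same is true with $\XX_d^{\rm poly}$ in place of $\XX_d$.
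\end{theorem}

So there is no spectral gap in any open set which meets the support of the bifurcation measure. Since $L$ is continuous, the nonzero eigenvalues also admit no lower bound by a positive continuous function of $L(f)$, even when the degree is fixed. Indeed, all the polynomials in Theorem~\ref{thm:disk} have $L=\log d$.

\subsection*{Periodic critical points}
In the results of \cite{BEK} and \cite{BK} quoted above, every critical point is periodic. For such maps the answer depends on the degree. We write $\|\cdot\|$ for norms in the spherical metric.

\begin{theorem}\label{thm:periodic}
Consider rational maps all of whose critical points are periodic.
\begin{enumerate}
\item If $f$ is such a map of degree $2$, with critical points $0$ and $\infty$, then every $\lambda\in\Sigma(f)$ satisfies
\[
|\lambda|\ge\frac1{2\max_{P(f)}\|f'\|}.
\]
Hence every family of such quadratic maps which is bounded in moduli space has a spectral gap.
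\item There is a sequence of such maps of degree $3$ which converges to the Latt\`es map \eqref{eq:cubic} and has no spectral gap.
\end{enumerate}
\end{theorem}

Statement 1 extends the gap of Bennett and Krieger from their curve to the whole moduli space.

\subsection*{Constant iterates}
At the extreme, $\sigma_f$ may be constant \cite{BEKP}. By a theorem of Koch, Pilgrim and Selinger \cite[Theorem 5.1]{KPS}, this happens exactly when the pullback relation on curves is \emph{trivial}, meaning that every preimage of every simple closed curve in $\rs-P(f)$ is inessential or peripheral. Pilgrim \cite[Question 4.1]{P} asked whether the relation can be nontrivial for $f$ but trivial for an iterate. A family of maps from \cite[\S5]{BEKP} turns out to contain examples.

\begin{theorem}\label{thm:constant}
Let $k\ge2$, let $n=2^k$ and let $f(z)=((n+1)z^2-z^{2n+2})/n$. Then $\sigma_f^k$ is constant and $\sigma_f^{k-1}$ is not. So the pullback relation of $f^j$ is trivial if and only if $j\ge k$.
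\end{theorem}

\subsection*{Summary}
The argument is divided as follows.

\subsubsection*{A criterion for eigenvalues (\S\ref{sec:criterion})}
We detect eigenvalues as zeros of a determinant of size $2d-2$ whose entries are sums along backward orbits. Sums of this kind appear in work of Levin, Sodin and Yuditskii \cite{LSY} and in the characteristic polynomials of \cite{BEK} and \cite{BK}.

\subsubsection*{Perturbations (\S\ref{sec:perturb})}
We perturb a map so that its critical orbits end along prescribed backward orbits. The method follows Buff and Epstein \cite{BE}. What we add is control of the determinant.

\subsubsection*{Loops (\S\ref{sec:loops})}
We study inverse branches which leave a repelling cycle and return to it. Their sums satisfy a cocycle identity and have a spanning property.

\subsubsection*{Circles of eigenvalues (\S\ref{sec:circles})}
We make two rows of the determinant nearly equal. Their difference splits into terms of very different sizes, and each change of dominant term produces a circle of eigenvalues. This gives Theorem~\ref{thm:disk}.

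\subsubsection*{The remaining results (\S\S\ref{sec:periodic}, \ref{sec:constant})}
These sections contain the proofs of Theorems~\ref{thm:periodic} and~\ref{thm:constant}.

\section{A criterion for eigenvalues}\label{sec:criterion}

We treat rational maps first, and list the changes for polynomials at the end of \S\ref{sec:circles}. Put $N=2d-2$.

\subsection*{Deformations}
Let $g$ be a rational map of degree $d$. We view $g'(z)$ as a linear map $T_z\rs\to T_{g(z)}\rs$. The tangent space to $\Rat_d$ at $g$ is the space $V_g$ of holomorphic sections of $g^*T\rs$. It has dimension $2d+1=N+3$, and its elements take arbitrary values at any $2d+1$ distinct points. Under a deformation $\xi\in V_g$, a simple critical point $c$ moves with velocity
\[
v_c(\xi)=-\xi'(c)/g''(c)\in T_c\rs .
\]

We call $\xi$ \emph{$\lambda$-trivial} if $\xi=X\circ g-\lambda g'X$ for some holomorphic vector field $X$ on $\rs$. To discard these elements, fix points $x_1,x_2,x_3$ with distinct images, and let $E_g\subset V_g$ be the $N$-dimensional space of sections vanishing at them. Let $e_g(\lambda)$ be the determinant of the linear map
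\[
X\mapsto\big(X(g(x_j))-\lambda g'(x_j)X(x_j)\big)_{j=1,2,3}.
\]
It is a polynomial in $\lambda$ with $e_g(0)\ne0$. If $e_g(\lambda)\ne0$, then $E_g$ is a complement in $V_g$ to the $\lambda$-trivial elements. For $g$ near a given map we use the same three points, so $E_g$ and $e_g$ vary holomorphically.

\subsection*{Residues}
Suppose that $g$ is postcritically finite and that $P=P(g)$ has at least three points. A \emph{vector field on $P$} is a choice $u$ of a tangent vector at each point of $P$. Extend $u(y)$ to a holomorphic vector field $U_y$ near $y$, and set
\[
\langle q,u\rangle=\sum_{y\in P}\Res_y(qU_y),\qquad q\in Q(g).
\]
Every linear functional on $Q(g)$ has this form. The functional is zero exactly when $u$ is the restriction of a holomorphic vector field on $\rs$.

\begin{lemma}\label{lem:residue}
Suppose that the critical points of $g$ are simple. Let $u$ be a vector field on $P$, and let $\xi\in V_g$ satisfy $\xi(c)=u(g(c))$ at every critical point $c$. For $z\in P$ put
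\[
\tilde u(z)=\begin{cases}
\big(u(g(z))-\xi(z)\big)/g'(z)&\text{if $z$ is not critical,}\\
v_z(\xi)&\text{if $z$ is critical.}
\end{cases}
\]
Then $\langle g_*q,u\rangle=\langle q,\tilde u\rangle$ for all $q\in Q(g)$. If $\tilde u=\lambda u$ and $\xi$ is not $\lambda$-trivial, then $\lambda\in\Sigma(g)$.
\end{lemma}

\begin{proof}
A change of variables gives
\[
\langle g_*q,u\rangle=\sum_{z\in g^{-1}(P)}\Res_z\Big(q\,\frac{U_{g(z)}\circ g}{g'}\Big).
\]
The $1$-form $q\xi/g'$ has all its poles in $g^{-1}(P)$, and its residues sum to zero. So we may replace the vector field in the sum by $(U_{g(z)}\circ g-\xi)/g'$. This field is holomorphic at $z$, and its value there is $\tilde u(z)$ if $z\in P$. The formula follows.

Now let $\tilde u=\lambda u$. Then $\langle\cdot,u\rangle$ is an eigenvector of the transpose of $g_*$, unless $u$ is the restriction of a global field $X$. In that case $(X\circ g-\xi)/g'-\lambda X$ is holomorphic on $\rs$ and vanishes on $P$. So it is zero, and $\xi$ is $\lambda$-trivial.
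\end{proof}

\subsection*{Sums along backward orbits}
A \emph{backward orbit} is a finite or infinite sequence $\bz=(z_0,z_1,\dots)$ with $g(z_j)=z_{j-1}$. Define a linear map $S(\bz)\colon V_g\to T_{z_0}\rs$, depending on $\lambda$, by
\[
S(\bz)\xi=\sum_{j\ge1}\lambda^{j-1}(g^{j-1})'(z_{j-1})\,\xi(z_j).
\]
If the equation
\begin{equation}\label{eq:rec}
u(g(z))=\xi(z)+\lambda g'(z)u(z)
\end{equation}
holds at $z_1,\dots,z_n$, then
\begin{equation}\label{eq:iterate}
u(z_0)=S(z_0,\dots,z_n)\xi+\lambda^n(g^n)'(z_n)u(z_n).
\end{equation}
The \emph{rate} of a cycle with period $m$ and multiplier $\mu$ is $\rho=|\mu|^{1/m}$. If $\bz$ converges to a repelling cycle of rate $\rho$, then $S(\bz)$ is holomorphic in the disk $|\lambda|<1/\rho$.

\begin{lemma}\label{lem:criterion}
Let $g$ be postcritically finite with simple critical points $c_1,\dots,c_N$ and $\#P\ge3$. Suppose that $\lambda\ne0$ and $e_g(\lambda)\ne0$. In each of the following situations, $\lambda\in\Sigma(g)$ if the displayed functionals are linearly dependent on $E_g$.
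\begin{enumerate}
\item No $c_i$ lies in $P$, there is a periodic point $p$ of rate less than $1/|\lambda|$, and $\bz_i$ is a finite backward orbit from $p$ to $c_i$. With $\bp$ the periodic backward orbit of $p$, the functionals are
\[
S(\bz_i)-S(\bp),\qquad i=1,\dots,N.
\]
\item The $c_i$ lie in $N$ distinct cycles, and $\bz_i$ runs once backward around the cycle from $c_i$ to $c_i$. The functionals are
\[
v_{c_i}-\lambda S(\bz_i),\qquad i=1,\dots,N.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\xi\ne0$ in $E_g$ on which the functionals vanish. It is not $\lambda$-trivial.

In situation 1, define $u$ at each point of the cycle by summing along its periodic backward orbit. Then \eqref{eq:rec} holds on the cycle. Since $\lambda g'$ does not vanish on $P$, there is a unique extension of $u$ satisfying \eqref{eq:rec} on all of $P$. Write $\bz_i=(z_0,\dots,z_{n+1})$, so that $z_n=g(c_i)$. By \eqref{eq:iterate},
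\[
0=S(\bz_i)\xi-u(p)=\lambda^n(g^n)'(z_n)\big(\xi(c_i)-u(g(c_i))\big).
\]
So $\xi(c_i)=u(g(c_i))$, and \eqref{eq:rec} says that $\tilde u=\lambda u$.

In situation 2, put $u(g(c_i))=\xi(c_i)$ and use \eqref{eq:rec} to define $u$ forward around each cycle. Then $\tilde u=\lambda u$ at the noncritical points. Also $u(c_i)=S(\bz_i)\xi$, so $\tilde u(c_i)=v_{c_i}(\xi)=\lambda u(c_i)$.

In both situations Lemma~\ref{lem:residue} applies.
\end{proof}

\section{Perturbations}\label{sec:perturb}

Fix $f\in\XX_d$, with critical points $c_1,\dots,c_N$. All of its cycles are repelling, and $\#P(f)\ge3$. We will often use the following standard fact.

\medskip
\noindent$(*)$ \emph{Every finite backward orbit of a point $z\notin P(f)$ can be prolonged so as to converge to any given repelling cycle. If $\Omega\ni z$ is a simply connected domain disjoint from $P(f)$, then the corresponding branches of $f^{-j}$ on $\Omega$ converge to the cycle locally uniformly.}
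\medskip

Indeed, the iterated preimages of a point outside $P(f)$ accumulate on the whole Julia set, so the orbit can be led into a linearization domain. The branches omit $P(f)$ and hence form a normal family. They converge to the cycle near $z$, and therefore on $\Omega$.

\subsection*{Critical relations}
Let $W\subset\Rat_d$ be a small $N$-dimensional complex ball through $f$, transverse to the conjugacy classes. We shrink $W$ when needed. Critical points, repelling cycles and their noncritical preimages move holomorphically, and we write $c_i(g)$ and so on for their continuations to $g\in W$.

Choose $b,s\ge1$ such that each point $\zeta_i=f^b(c_i)$ is fixed by $f^s$. Let $\nu_i(g)=(g^s)'(\zeta_i(g))$. Let $\chi_{i,g}$ be a linearizing coordinate for $g^s$ at $\zeta_i(g)$, depending holomorphically on $g$. Define $h\colon W\to\C^N$ by
\[
h_i(g)=\chi_{i,g}\big(g^b(c_i(g))\big).
\]

\begin{lemma}\label{lem:isolated}
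The map $f$ is an isolated zero of $h$.
\end{lemma}

\begin{proof}
Otherwise the analytic set $h^{-1}(0)$ contains a nonconstant path $f_t$ starting at $f$. Since $P(f)$ contains no critical point, $P(f_t)$ is the continuation of $P(f)$. So $P(f_t)$ moves by an isotopy, and lifting this isotopy shows that $f_t$ is combinatorially equivalent to $f$.

Thurston's rigidity theorem \cite{DH} states that a postcritically finite rational map which is not a flexible Latt\`es map is determined up to M\"obius conjugacy by its combinatorial class. So the path lies in a single conjugacy class. This contradicts the transversality of $W$.
\end{proof}

\begin{lemma}\label{lem:weak}
Arbitrarily close to $f$ there are maps in $\XX_d$ which have a cycle outside their postcritical set with rate arbitrarily close to $1$.
\end{lemma}

\begin{proof}
Choose a nonconstant holomorphic family $f_t$, over a small disk, with $f_0=f$ and lying in $\{h_2=\dots=h_N=0\}$. The orbits of $c_2,\dots,c_N$ are normal families of functions of $t$. By Lemma~\ref{lem:isolated}, the function $f_t^b(c_1)-\zeta_1(f_t)$ has a nonzero leading term $\gamma t^a$. The leading term of $f_t^{b+js}(c_1)-\zeta_1(f_t)$ is then $\nu_1(f)^j\gamma t^a$. So the orbit of $c_1$ is not normal at $t=0$.

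By the theorem of Ma\~n\'e--Sad--Sullivan and Lyubich \cite[Theorem 4.2]{Mc}, all critical orbits are normal near a parameter if and only if, at all nearby parameters, every indifferent cycle is persistently indifferent. Hence there is a parameter $t_0$ arbitrarily near $0$ with an indifferent cycle which is not persistently indifferent, and the orbit of $c_1$ is not normal at $t_0$.

Take a cycle $Z$ of $f$, of period at least $3$, disjoint from $P(f)$. We may assume that $Z$ and the cycles in $P(f)$ continue over the whole disk, with rates bounded away from $1$. By Montel's theorem there are parameters $t_j\to t_0$ at which $c_1$ lands on the continuation of $Z$. The other critical orbits remain in the continuation of $P(f)$. So $f_{t_j}$ is postcritically finite and none of its critical points is postcritical.

The indifferent cycle of $f_{t_0}$ perturbs to cycles of $f_{t_j}$ whose rates tend to $1$. For large $j$ these cycles are therefore not postcritical. Moreover $f_{t_j}$ is not a flexible Latt\`es map, because the cycles of such a map have rate at least $\sqrt d$.
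\end{proof}

\subsection*{Prescribing the ends of the critical orbits}
Fix a periodic point $p\notin P(f)$, with period $m$, multiplier $\mu$ and rate $\rho$. Let $D$ be a small round disk in a linearizing coordinate at $p$, with $\overline D\cap P(f)=\emptyset$. We use this coordinate throughout. Thus $p=0$, and the branch of $f^{-m}$ fixing $p$ is $\theta(w)=w/\mu$.

An infinite backward orbit $\ba$ is \emph{admissible} if $a_0\notin P(f)$ and there is an $n$ such that $a_n\in D$ and $a_{n+jm}=\theta^j(a_n)$ for all $j\ge0$.

\begin{lemma}\label{lem:realize}
Let $\ba_1,\dots,\ba_N$ be admissible backward orbits, where $\ba_i$ starts at a point $a_{i,0}\in\{p,c_i\}$. Then there are maps $g_\ell\to f$ in $W$, and finite backward orbits $\bz_{i,\ell}$ of $g_\ell$ from $a_{i,0}(g_\ell)$ to $c_i(g_\ell)$, such that
\begin{enumerate}
\item no point of $\bz_{i,\ell}$ other than an endpoint is critical;
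\item $S(\bz_{i,\ell})\to S(\ba_i)$ locally uniformly in the disk $|\lambda|<1/\rho$.
\end{enumerate}
\end{lemma}

Here we use holomorphic frames over $W$ to compare functionals belonging to different maps.

\begin{proof}
Choose $n_i$ such that $\ba_i$ follows $\theta$ from $a_{i,n_i}\in D$ onward. The points $a_{i,1},\dots,a_{i,n_i}$ are not critical, so they continue over $W$. So does $\theta$, as a contraction $\theta_g$ of $D$. Put
\[
x_{i,\ell}(g)=\theta_g^{\ell^2}(a_{i,n_i}(g))\in D.
\]
By $(*)$ there is a branch $\psi_i$ of some $f^{-t_i}$, defined near $\overline D$, which maps $\overline D$ into the domain of $\chi_{i,f}$. It continues to a branch $\psi_{i,g}$. Consider the equations
\begin{equation}\label{eq:target}
h_i(g)=\nu_i(g)^{-\ell}\,\chi_{i,g}\big(\psi_{i,g}(x_{i,\ell}(g))\big),\qquad i=1,\dots,N.
\end{equation}
The right sides are holomorphic on a neighborhood of $f$ which is independent of $\ell$, and they tend uniformly to $0$. By Lemma~\ref{lem:isolated} and Rouch\'e's theorem in several variables, there are solutions $g_\ell\to f$.

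Under $g_\ell$, the critical point $c_i$ reaches $x_{i,\ell}$ in $b+s\ell+t_i$ steps. It then reaches $a_{i,0}$ in $m\ell^2+n_i$ further steps. Let $\bz_{i,\ell}=(z_j)$ be this orbit read backward. The first $b$ images of $c_i$ are close to $P(f)$, and the remaining steps are inverse to univalent branches. This proves statement 1.

Each fixed term of $S(\bz_{i,\ell})$ converges to the corresponding term of $S(\ba_i)$, so it remains to bound the terms uniformly. Let $\rho<\rho'<\rho''$. All but boundedly many of the points $z_j$ with $j\le n_i+m\ell^2$ are in any given neighborhood of the cycle of $p$. So there is a constant $C$ such that, for large $\ell$,
\[
\|(g_\ell^j)'(z_j)\|\le C(\rho')^j\qquad(j\le n_i+m\ell^2).
\]
There are only $O(\ell)$ further steps. They multiply the derivative by at most $e^{O(\ell)}$, which is less than $(\rho''/\rho')^{m\ell^2}$ for large $\ell$. Hence the bound $C(\rho'')^j$ holds for all $j$. Since $\rho''>\rho$ was arbitrary, statement 2 follows.
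\end{proof}

\section{Loops}\label{sec:loops}

We keep $f$, $p$, $D$ and $\theta$ as above. A \emph{loop} of length $n(A)\ge1$ is a branch $A$ of $f^{-n(A)}$, defined near $\overline D$, with $A(\overline D)\subset D$. For instance $\theta$ is a loop, and a composition of loops is a loop.

For $w\in D$, let $\ba(A,w)$ be the admissible backward orbit which goes from $w$ to $A(w)$ along $A$ and then follows $\theta$. Define a linear functional on $V_f$ by
\[
\phi_A(w)=S(\ba(A,w))-S(\ba(\theta,w)).
\]
It is holomorphic in $(\lambda,w)$ for $|\lambda|<1/\rho$ and $w\in D$. Splitting the sum after $n(A)$ terms gives the cocycle identity
\begin{equation}\label{eq:cocycle}
\phi_{B\circ A}(w)=\phi_A(w)+\frac{\lambda^{n(A)}}{A'(w)}\,\phi_B(A(w)).
\end{equation}

We call a loop an \emph{excursion} if its first step is a branch of $f^{-1}$ different from the first step of $\theta$. Excursions exist by $(*)$. Every excursion $A$ has $A(0)\ne0$, since the forward orbit of $A(0)$ contains a point outside the cycle of $p$.

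\begin{lemma}\label{lem:span}
Suppose that $0<|\lambda|\max\|f'\|<1$ and $e_f(\lambda)\ne0$. Then for each $w\in D$ the functionals $\phi_A(w)$, with $A$ ranging over all loops, span the dual of $E_f$.
\end{lemma}

\begin{proof}
Suppose that $\phi_A(w)\xi=0$ for all $A$. It suffices to show that $\xi$ is $\lambda$-trivial.

By \eqref{eq:cocycle}, $\phi_B(A(w))\xi=0$ for all loops $A$ and $B$. Choose $A$ with $A(w)\ne0$. The points $\theta^j(A(w))$ are distinct and tend to $0$. Hence $\phi_B(\cdot)\xi$ vanishes identically on $D$ for every loop $B$.

Let $z\notin P(f)$. Choose a simply connected domain $\Omega$ which is disjoint from $P(f)$ and contains $\overline D\cup\{z\}$. Let $\ba$ be an admissible backward orbit of $z$. It determines branches of all the $f^{-j}$ on $\Omega$, and these converge to the cycle of $p$. Summing along these branches extends $S(\ba)\xi$ to a holomorphic vector field on $\Omega$. On $D$ the branches consist of some loop $B$ followed by the powers of $\theta$. Since $\phi_B(\cdot)\xi=0$, our vector field agrees on $D$ with $S(\ba(\theta,\cdot))\xi$. By the identity theorem it does not depend on $\ba$.

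Thus $X(z)=S(\ba)\xi$ is a well-defined holomorphic vector field on $\rs-P(f)$. It is bounded because $|\lambda|\max\|f'\|<1$, so it extends holomorphically to $\rs$. The definition of $S$ gives $X\circ f=\xi+\lambda f'X$. So $\xi$ is $\lambda$-trivial.
\end{proof}

From now on, determinants of $N$ functionals are taken on $E_f$.

\begin{lemma}\label{lem:F}
Let $A$ be an excursion. There are loops $A_3,\dots,A_N$ such that
\[
F(\lambda,w)=\det\big(\phi_A(0),\phi_A(w),\phi_{A_3}(0),\dots,\phi_{A_N}(0)\big)
\]
is not identically zero.
\end{lemma}

\begin{proof}
At $\lambda=0$ we have $\phi_A(w)\xi=\xi(\alpha(w))-\xi(\beta(w))$, where $\alpha$ and $\beta$ are distinct branches of $f^{-1}$ on $D$. Fix $w\ne0$. The four points $\alpha(0)$, $\beta(0)$, $\alpha(w)$, $\beta(w)$ are distinct, and $\xi$ can take arbitrary values at them. So at $\lambda=0$ the functionals $\phi_A(0)$ and $\phi_A(w)$ are independent on $V_f$. They vanish on the $0$-trivial elements $X\circ f$, so they are independent on $E_f$. This persists for small $\lambda\ne0$, and Lemma~\ref{lem:span} lets us complete the pair to a basis.
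\end{proof}

\section{Circles of eigenvalues}\label{sec:circles}

In this section we prove Theorem~\ref{thm:disk}. By a diagonal argument it suffices to show the following. Given $f\in\XX_d$ and $\varepsilon>0$, there are maps $g\in\XX_d$ arbitrarily near $f$ such that $\Sigma(g)$ is $\varepsilon$-dense in the unit disk.
\medskip

\noindent\textbf{The targets.}
By Lemma~\ref{lem:weak} we may assume that $f$ has a periodic point $p\notin P(f)$ whose rate satisfies $\rho<\sqrt2$ and $1/\rho>1-\varepsilon/4$. Take $A,A_3,\dots,A_N$ and $F$ from Lemma~\ref{lem:F}. Since $F(\lambda,0)=0$, we can write
\[
F(\lambda,w)=w^k\tilde F(\lambda,w),\qquad k\ge1,\qquad F_0:=\tilde F(\cdot,0)\not\equiv0.
\]
Choose a finite set $\Lambda\subset\{0<|\lambda|<1/\rho\}$ which is $\varepsilon/2$-dense in the unit disk and avoids the zeros of $F_0e_f$. Let $r_1<\dots<r_M$ be the absolute values of its points.
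\medskip

\noindent\textbf{The second row.}
For positive integers $K_0,\dots,K_M$, define loops
\[
B_i=(\theta^{K_i}\circ A)\circ\dots\circ(\theta^{K_0}\circ A),\qquad A_1=A,\qquad A_2=A\circ B_M.
\]
So $A_2$ repeats the excursion $A$, pausing near $p$ between repetitions. We will locate zeros of
\[
\Delta(\lambda)=\det\big(\phi_{A_1}(0),\dots,\phi_{A_N}(0)\big).
\]
Put $w_{-1}=0$ and $w_i=B_i(0)$. Repeated use of \eqref{eq:cocycle} gives
\[
\phi_{A_2}(0)=\phi_A(0)+\sum_{i=0}^M\frac{\lambda^{n(B_i)}}{B_i'(0)}\,\phi_A(w_i).
\]
The first term equals the first row of the determinant, so
\[
\Delta(\lambda)=\sum_{i=0}^M\frac{\lambda^{n(B_i)}}{B_i'(0)}\,F(\lambda,w_i).
\]

Write $L_i=K_0+\dots+K_i$. Then
\[
n(B_i)=(i+1)n(A)+mL_i,\quad w_i=\mu^{-K_i}A(w_{i-1}),\quad B_i'(0)=\mu^{-L_i}\prod_{j=0}^iA'(w_{j-1}).
\]
Therefore $\Delta=\sum_{i=0}^MT_iH_i$, where
\[
T_i(\lambda)=(\mu\lambda^m)^{L_i}\mu^{-kK_i},\qquad
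H_i(\lambda)=\frac{\lambda^{(i+1)n(A)}A(w_{i-1})^k\,\tilde F(\lambda,w_i)}{\prod_{j=0}^iA'(w_{j-1})}.
\]
When all the $K_j$ tend to infinity, all the $w_j$ tend to $0$. So $H_i$ converges locally uniformly to
\[
H_i^\infty(\lambda)=\big(\lambda^{n(A)}/A'(0)\big)^{i+1}A(0)^kF_0(\lambda),
\]
which has no zero in $\Lambda$.
\medskip

\noindent\textbf{The pauses.}
Since $|\mu|r_i^m<1$, there is a number $\tau_i>0$ with $|\mu|r_i^m=|\mu|^{-k\tau_i}$. Put $\kappa_0=1$ and $\kappa_i=\kappa_{i-1}/(1+\tau_i)$. Let $K_i=\lfloor\kappa_iK\rfloor$, where $K\to\infty$. Then $K_{i-1}-K_i=\tau_iK_i+O(1)$, and so
\begin{equation}\label{eq:ratio}
\frac{T_i(\lambda)}{T_{i-1}(\lambda)}=(\mu\lambda^m)^{K_i}\mu^{k(K_{i-1}-K_i)}=\gamma_{i,K}\Big(\frac\lambda{r_i}\Big)^{mK_i}.
\end{equation}
Here the constants $\gamma_{i,K}$ are bounded away from $0$ and $\infty$.
\medskip

\noindent\textbf{Zeros of $\Delta$.}
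Let $\lambda_0\in\Lambda$, with $|\lambda_0|=r_i$. Substitute $\lambda=\lambda_0\exp(t/(mK_i))$, with $t$ in a compact subset of $\C$. By \eqref{eq:ratio}, the ratio $T_j/T_{j-1}$ is exponentially large for $j<i$ and exponentially small for $j>i$. Hence $T_j/T_{i-1}\to0$ unless $j=i-1$ or $j=i$.

Every sequence $K\to\infty$ has a subsequence along which $T_i/T_{i-1}\to\gamma e^t$ for some $\gamma\ne0$. Along this subsequence,
\[
\Delta/T_{i-1}\longrightarrow H_{i-1}^\infty(\lambda_0)+\gamma H_i^\infty(\lambda_0)e^t
\]
locally uniformly in $t$. The limit is nonconstant and has a zero. By Hurwitz's theorem, $\Delta$ is not identically zero for large $K$, and the distance from $\lambda_0$ to its zero set tends to $0$.

We now fix $K$ so large that within $\varepsilon/4$ of each point of $\Lambda$ there is a zero $\lambda$ of $\Delta$ with $0<|\lambda|<1/\rho$ and $e_f(\lambda)\ne0$.
\medskip

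\noindent\textbf{From zeros to eigenvalues.}
Apply Lemma~\ref{lem:realize} to the orbits $\ba_i=\ba(A_i,0)$. Every critical point of $g_\ell$ is simple and lands on the repelling cycle of $p(g_\ell)$ without meeting a critical point on the way. For large $\ell$ this cycle has rate less than $\sqrt2$, so $g_\ell$ is not a flexible Latt\`es map. Thus $g_\ell\in\XX_d$.

Let $\Delta_\ell$ be the determinant on $E_{g_\ell}$ of the functionals in situation 1 of Lemma~\ref{lem:criterion}. Then $\Delta_\ell\to\Delta$ locally uniformly in $|\lambda|<1/\rho$, and $e_{g_\ell}\to e_f$. By Hurwitz's theorem and Lemma~\ref{lem:criterion}, each of the zeros of $\Delta$ found above is a limit of Thurston eigenvalues of $g_\ell$. So $\Sigma(g_\ell)$ is $\varepsilon$-dense in the unit disk for large $\ell$.
\medskip

\noindent\textbf{Polynomials.}
For polynomials we count only the finite critical points, so $N=d-1$. The ball $W$ lies in the space of polynomials and is transverse to the affine conjugacy classes. The space $V_g$ consists of the polynomials of degree at most $d$. In the definition of $\lambda$-trivial elements we use only affine vector fields $X$, and we define $E_g$ by two finite points instead of three.

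In Lemmas~\ref{lem:residue} and~\ref{lem:criterion} we set $u(\infty)=\tilde u(\infty)=0$ and $U_\infty=0$. The point $\infty$ then contributes no residue, since the vector field $\xi/g'$ is holomorphic and vanishes there. A global field which extends $u$ vanishes at $\infty$, so it is affine.

All cycles in $\C$ of a map in $\XX_d^{\rm poly}$ are repelling, and \S\ref{sec:perturb} is otherwise unchanged. The field $X$ in the proof of Lemma~\ref{lem:span} is affine, because otherwise $X\circ f-\lambda f'X$ would have degree $2d$. Lemma~\ref{lem:F} needs $N\ge2$ and interpolation at four points, and both hold for $d\ge3$. The rest of the argument is the same.

This proves Theorem~\ref{thm:disk}. \qed

\section{Periodic critical points}\label{sec:periodic}

In this section we prove Theorem~\ref{thm:periodic}.

\subsection*{Degree 2}
Let $f$ be as in statement 1. Put $P=P(f)$ and $R=\max_P\|f'\|$, and note that $f(P)=P$.

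Let $\lambda\in\Sigma(f)$, and let $u$ represent a corresponding eigenvector of the transpose of $f_*$. After subtracting a global field we may assume that $u(0)=u(\infty)=0$. We may still subtract multiples of $z\partial_z$, and we do this so as to minimize $\|u\|=\max_{z\in P}\|u(z)\|$. Then $\|u\|>0$.

Choose a global field $Y$ which agrees with $u$ at the two critical values, and apply Lemma~\ref{lem:residue} with $\xi=Y\circ f$. We have $\tilde u(0)=\tilde u(\infty)=0$. The field $\tilde u-\lambda u$ represents the zero functional, so it is the restriction of $\beta z\partial_z$ for some $\beta$. Since $f$ is a M\"obius function of $z^2$, there is a global field $Y_1$ with $f'\cdot\beta z\partial_z=Y_1\circ f$. After replacing $Y$ by $Y+Y_1$, we have
\[
u(f(z))-Y(f(z))=\lambda f'(z)u(z)\qquad(z\in P).
\]
Hence $\|u-Y\|\le|\lambda|R\|u\|$.

Write $Y=(y_0+y_1z+y_2z^2)\partial_z$, and normalize the metric as $|dz|/(1+|z|^2)$. Evaluation at $0$ and $\infty$ gives $|y_0|,|y_2|\le|\lambda|R\|u\|$. The norm of $(y_0+y_2z^2)\partial_z$ is everywhere at most $\max(|y_0|,|y_2|)$. So by minimality
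\[
\|u\|\le\|u-y_1z\partial_z\|\le2|\lambda|R\|u\|.
\]
This is the required bound. The two critical points of a quadratic map are always distinct, so a compact subset of moduli space has normalized representatives in a compact subset of $\Rat_2$. There $R$ is bounded. This proves statement 1.

\subsection*{Degree 3}
Let $f$ be the map \eqref{eq:cubic}. Its critical points are $0$ and the three points $2\omega$ with $\omega^3=1$. They map to the fixed points $\infty$ and $-\omega$, each of which has multiplier $-3$. So $f\in\XX_3$, and in \S\ref{sec:perturb} we may take $b=s=1$ and $\nu_i(f)=-3$. Fix any periodic point $p\notin P(f)$.
\medskip

\noindent\textbf{The velocities of the critical points.}
For $g\in W$, let $J(g)$ be the determinant of $v_{c_1},\dots,v_{c_4}$ on $E_g$. These functionals vanish on the $0$-trivial elements. So $J(g)\ne0$ exactly when the map from $\Rat_3$ to quadruples of critical points is a submersion at $g$.

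The critical points of
\[
f_t(z)=-\frac{z^3+3tz+4}{3(z^2+t)}
\]
are the roots of $z^4-8z+3t^2$. They have velocity zero at $t=0$. The corresponding deformation is $\xi=(4-2z^3)/(3z^4)$. It is nonzero and tends to $0$ at infinity, so it is not a quadratic polynomial in $f$. Thus it is not $0$-trivial, and $J(f)=0$.

On the other hand, exactly two of these roots collide for some value of $t$, so their cross-ratio is not constant. Precomposing with M\"obius maps shows that the critical point map is dominant. So it is a submersion on a dense, conjugation-invariant open set. Hence $J\not\equiv0$ on $W$.
\medskip

\noindent\textbf{The limiting determinant.}
For each $i$ choose a finite backward orbit from $c_i$ to a point $w_i\in D$. Given a loop $A$, prolong this orbit by $\ba(A,w_i)$, and call the result $\ba_i$. Fix a small $\lambda\ne0$. The functional $v_{c_i}-\lambda S(\ba_i)$ differs from its value for $A=\theta$ by a nonzero multiple of $\phi_A(w_i)$. By Lemma~\ref{lem:span}, it can therefore be chosen outside any given proper subspace of the dual of $E_f$. Choosing the four loops one at a time, we arrange that
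\[
\Delta(\lambda)=\det\big(v_{c_i}-\lambda S(\ba_i)\big)_{i=1}^4
\]
is not identically zero. Note that $\Delta(0)=J(f)=0$.

Lemma~\ref{lem:realize} gives maps $g_\ell\to f$ whose critical points lie in four distinct cycles. Let $\Delta_\ell$ be the determinant of the functionals in situation 2 of Lemma~\ref{lem:criterion}. Then $\Delta_\ell\to\Delta$ near $0$, and $\Delta_\ell(0)=J(g_\ell)$.
\medskip

\noindent\textbf{Avoiding the eigenvalue $0$.}
We next arrange that $J(g_\ell)\ne0$. By Lemma~\ref{lem:isolated} the germ of $h$ at $f$ is finite. So it maps the hypersurface $\{J=0\}$ into the zero set of a nonzero holomorphic germ $G$ at $0\in\C^4$. Let $G_0$ be the homogeneous part of $G$ of lowest degree.

In the proof of Lemma~\ref{lem:realize}, put $y_i=\chi_{i,f}(\psi_i(p))$. This number is nonzero because $p\notin P(f)$. Composing $\psi_i$ with the local inverse of $f$ at $\zeta_i$ divides $y_i$ by $-3$. So the $y_i$ can be chosen independently from infinite sets, and we choose them with $G_0(y)\ne0$.

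By the analytic Nullstellensatz, some power of the distance from $g$ to $f$ is $O(\|h(g)\|)$. So \eqref{eq:target} shows that $g_\ell\to f$ exponentially fast. It follows that $(\nu_i(g_\ell)/(-3))^\ell\to1$, and hence that $(-3)^\ell h(g_\ell)\to y$. Therefore $G(h(g_\ell))\ne0$, and so $J(g_\ell)\ne0$, for large $\ell$.

By Hurwitz's theorem $\Delta_\ell$ has zeros $\lambda_\ell\to0$. These are nonzero because $\Delta_\ell(0)\ne0$. Since $e_f(0)\ne0$, Lemma~\ref{lem:criterion} shows that $\lambda_\ell\in\Sigma(g_\ell)$ for large $\ell$.

This proves Theorem~\ref{thm:periodic}. \qed

\section{Pullback maps with a constant iterate}\label{sec:constant}

In this section we prove Theorem~\ref{thm:constant}. Write $f=g\circ s$, where
\[
s(z)=z^2,\qquad g(z)=\frac{(n+1)z-z^{n+1}}n.
\]
The finite critical points of $g$ are the $n$th roots of unity, and $g$ fixes them and $0$. So $P=P(f)$ consists of $0$, $\infty$ and these roots. Both $g$ and $s$ map $P$ into $P$ and have their critical values in $P$. Hence both act on the Teichm\"uller space $\mathcal T$ of $(\rs,P)$, and $\sigma_f=\sigma_s\circ\sigma_g$.
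\medskip

\noindent\textbf{The $k$th iterate.}
For $0\le j\le k$, let $R_j(z)=e^{2\pi i/2^j}z$ and let $\mathcal T_j$ be the fixed set of $\sigma_{R_j}$. Thus $\mathcal T_0=\mathcal T$. For $j<k$, the identities $g\circ R_j=R_j\circ g$ and $s\circ R_{j+1}=R_j\circ s$ give
\[
\sigma_g(\mathcal T_j)\subset\mathcal T_j,\qquad\sigma_s(\mathcal T_j)\subset\mathcal T_{j+1}.
\]
So $\sigma_f^k(\mathcal T)\subset\mathcal T_k$.

The space $Q(f)$ has the basis
\[
q_j=\frac{z^j}{z^n-1}\,\frac{dz^2}{z^2},\qquad1\le j\le n-1,
\]
and $R_k^*q_j=e^{2\pi ij/n}q_j$. None of these eigenvalues is $1$, so the standard structure is an isolated point of $\mathcal T_k$. The image of $\sigma_f^k$ is connected and contains this point. Hence $\sigma_f^k$ is constant.
\medskip

\noindent\textbf{The preceding iterate.}
The operator $g_*$ commutes with $R_k^*$, so $g_*q_j=\gamma_jq_j$ for some numbers $\gamma_j$. Comparing residues at $1$ gives
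\[
\frac{\gamma_j}n=\Res_{z=1}\frac{z^{j-2}\,dz}{(z^n-1)g'(z)}=\frac{n+1-j}{n(n+1)}>0.
\]
A direct computation gives $s_*q_j=0$ for odd $j$, and $s_*q_{2j}=\frac12(q_j+q_{j+n/2})$. So the matrix of $f_*=g_*s_*$ is nonnegative, and $q_j$ occurs in $f_*q_{2j}$ with positive coefficient. Therefore $q_1$ occurs in $f_*^{k-1}q_{n/2}$ with positive coefficient, and $\sigma_f^{k-1}$ is not constant.

The statement about curves follows by applying \cite[Theorem 5.1]{KPS} to the iterates of $f$. This proves Theorem~\ref{thm:constant}. \qed

\end{document}
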